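# Lipschitz Stability for Anisotropic Electromagnetic Media on Unknown Meshes from Limited-Aperture Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inverse scattering problem for Maxwell's equations at one frequency. The permittivity is a complex symmetric matrix, the permeability is a complex scalar, and both are constant on the cells of an unknown nondegenerate tetrahedral mesh. We prove that the coefficients depend Lipschitz continuously, in $L^1$, on the scattering amplitude restricted to any open set of directions and polarizations. No lower bound or sign condition is imposed on the jumps. The estimate also holds for generic samples of the amplitude, whose number is linear in the number of cells.

## 1. Introduction

In microwave and optical tomography one illuminates a body and tries to recover its interior from the scattered field. Polycrystals and many manufactured composites consist of homogeneous grains separated by flat faces. The grains are often anisotropic, and neither their shapes nor their material constants are known in advance.

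We study this problem for the system

$$\operatorname{curl}E=ik\mu\,\mathcal H,\qquad \operatorname{curl}\mathcal H=-ik\varepsilon E\qquad\text{in }\mathbb R^3,\tag{1.1}$$

at a fixed wavenumber $k>0$. The matrix $\varepsilon$ and the scalar $\mu$ are piecewise constant on an unknown mesh. Our main result, Theorem 3.1, is the global estimate

$$\|\varepsilon-\tilde\varepsilon\|_{L^1}+\|\mu-\tilde\mu\|_{L^1}\le C\,\|A-\tilde A\|_{L^2(\Theta)},\tag{1.2}$$

where $A,\tilde A$ are the scattering amplitudes of two such media and $\Theta$ is an arbitrarily small aperture. The two meshes need not be related in any way.

For smooth isotropic media, uniqueness goes back to Colton and Päivärinta [17] and to Ola, Päivärinta and Somersalo [28]. The corresponding stability estimates are logarithmic [14, 20]. For anisotropic media, Cakoni and Colton [13] determined the support of the scatterer. Kenig, Salo and Uhlmann [24] proved uniqueness in admissible geometries, and Holman and Torega [22] studied recovery at the boundary.

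Lipschitz stability for piecewise constant conductivities on a known partition is due to Alessandrini and Vessella [4]. Unknown interfaces have been treated for the Helmholtz equation on tetrahedral partitions [9], for polygonal and polyhedral conductivity inclusions [5, 18], and for polyhedral inclusions in isotropic elasticity [6]. These papers assume a jump of definite size across every interface.

Anisotropy adds a further difficulty, since static data on a flat face do not determine a matrix conductivity [3]. The preprint [30] studies the resulting changes of variables and obtains generic stability on simplicial partitions. To our knowledge, no Lipschitz estimate was available for Maxwell's equations with unknown interfaces, even for one isotropic polyhedral inclusion.

The usual route to Lipschitz stability requires the forward map and its derivative to be injective [1, 7, 12]. In our class, moving a vertex may leave the medium unchanged, so the derivative has a kernel. The dimension of this kernel changes when a jump vanishes or two faces become coplanar. Cârstea [15] showed that analyticity and uniqueness give Hölder stability with no condition on the derivative, but with an undetermined exponent. We obtain the exponent one through the following steps.

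1. *Reduction to analytic arcs.* By the curve selection lemma, it suffices to compare the orders of vanishing of the two sides of (1.2) along analytic arcs of media. This way of testing inequalities is classical in singularity theory [26]. We then apply the cell-by-cell continuation of [4, 23, 25] to the first nonzero Taylor coefficient of the difference of the fields, whatever its order.

2. *No concentration at edges and vertices.* An elementary inequality for conical functions (Lemma 4.2) shows that the $L^1$ distance of two media is controlled by their mismatch away from the edges. We therefore never need to describe the singularities of the fields.

3. *Boundary formula for the leading variation.* As in [5, 6], we move the vertices with a Lipschitz vector field and pull the equations back. The resulting formula (Proposition 6.1) contains an interface matrix familiar from layered media [8, 19], which plays the role of the elastic moment tensor in [6]. The formula holds even when the jump and the displacement of a face vanish simultaneously.

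4. *Determination of a matrix across a flat face.* We probe a face with rapidly oscillating solutions, in the spirit of Kohn and Vogelius [25]. Electrostatic modes alone miss three of the six entries of $\varepsilon$. The electric fields induced by magnetostatic modes supply the other three (Lemma 6.2).

Theorem 3.2 shows that $34N+19$ generic values of the amplitude suffice for meshes with at most $N$ cells. Its proof combines resolution of singularities with the dimension count of Sontag [29]; compare [2], where Lipschitz stability from random measurements is proved on smooth model manifolds. Our arguments do not give an explicit value for the stability constants.

Section 2 fixes the notation and the assumptions, and Section 3 states the results. Section 4 contains the geometric estimate. Section 5 treats the direct problem along an arc, and Section 6 the leading variation. The theorems are proved in Section 7. Auxiliary proofs are collected in Section 8.

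## 2. Notation and a priori information

### 2.1. Notation

Coordinates are orthonormal and positively oriented. We write $x=(x',x_3)$, and similarly for other vectors. The product $v\cdot w=\sum v_iw_i$ is bilinear, and $J(\xi_1,\xi_2)=(-\xi_2,\xi_1)$. We set $B_r=B_r(0)$ and $B_r^\pm=B_r\cap\{\pm x_3>0\}$. The symbol $O(h^\infty)$ means $O(h^j)$ for every $j$.

Put $H=i\mathcal H$ and

$$u=(E,H),\qquad Lu=(\operatorname{curl}H,\operatorname{curl}E),\qquad \gamma=\operatorname{diag}(\varepsilon,\mu I_3).$$

With a source $f$, system (1.1) becomes

$$(L-k\gamma)u=f.\tag{2.1}$$

The operator $L$ is formally symmetric for the pairing $\int u\cdot v$. Suppose that $\gamma$ is constant with $\operatorname{Re}\gamma>0$. Then (2.1), together with the divergence of each of its two blocks, is an overdetermined elliptic system. Hence $u$ is smooth where $f$ is smooth, and real analytic where $f=0$.

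For a complex symmetric matrix $\varepsilon$ with $\operatorname{Re}\varepsilon>0$ we write

$$\varepsilon=\begin{pmatrix}\varepsilon'&w\\ w^T&a\end{pmatrix},\qquad M(\varepsilon)=\frac1a\begin{pmatrix}a\varepsilon'-ww^T&w\\ w^T&-1\end{pmatrix},\qquad X_\varepsilon(E)=\big(E',(\varepsilon E)_3\big).$$

The matrix $M(\varepsilon)$ is symmetric, the map $M$ is injective with analytic inverse, and

$$M(\varepsilon)X_\varepsilon(E)=\big((\varepsilon E)',-E_3\big).\tag{2.2}$$

Set $M(\gamma)=\operatorname{diag}(M(\varepsilon),M(\mu I_3))$. For a field $v$ with six components, set

$$X(v)=\big(v_1,v_2,k^{-1}(Lv)_3,\ v_4,v_5,k^{-1}(Lv)_6\big).$$

If $Lu=k\gamma u$, then $X(u)=(X_\varepsilon(E),X_\mu(H))$. This vector is continuous across a horizontal interface.

### 2.2. A priori information

Let $r_0>0$ and $0<\alpha_0<1$ be given.

**(H1)** *Domain.* $\Omega$ is a compact convex polyhedron with nonempty interior, contained in an open ball $B$.

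**(H2)** *Mesh.* A mesh is a finite family of closed tetrahedra with union $\Omega$, each containing a ball of radius $r_0$. Any two of them are disjoint or intersect in a common vertex, edge or face.

**(H3)** *Material.* Outside $\Omega$ we have $\gamma=I$. On each tetrahedron of some mesh, $\varepsilon$ is a constant complex symmetric matrix, $\mu$ is a complex constant, and

$$\operatorname{Re}\gamma\ge\alpha_0I,\qquad \operatorname{Im}\gamma\ge0,\qquad |\gamma|\le\alpha_0^{-1},$$

where $|\cdot|$ is the operator norm.

We denote the class of these media by $\mathcal A$, and call $k,\Omega,r_0,\alpha_0$ the *a priori data*. Adjacent cells may carry equal or arbitrarily close values, including the value $I$. The scatterer may therefore be nonconvex, disconnected or hollow.

## 3. Formulation of the inverse problem and main results

For $d,p\in S^2$, consider the plane wave

$$v_{d,p}(x)=\big(p-(p\cdot d)d,\ i\,d\times p\big)e^{ikd\cdot x}.$$

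Let $\gamma\in\mathcal A$. By Lemma 5.1 there is a unique $u\in L^2_{\rm loc}$ with $Lu=k\gamma u$ such that $u-v_{d,p}$ is *outgoing*, that is, satisfies the Silver–Müller condition. The electric part of $u-v_{d,p}$ equals $|x|^{-1}e^{ik|x|}E^\infty(\hat x;d,p)+O(|x|^{-2})$, where $\hat x=x/|x|$. The *scattering amplitude* is

$$A_\gamma(\theta)=q\cdot E^\infty(\hat x;d,p),\qquad \theta=(\hat x,q,d,p)\in\mathbb S:=(S^2)^4 .$$

**Theorem 3.1.** *Let $\Theta\subset\mathbb S$ be open and nonempty. There is $C>0$, depending only on $\Theta$ and the a priori data, such that*

$$\|\gamma-\tilde\gamma\|_{L^1(\mathbb R^3)}\le C\,\|A_\gamma-A_{\tilde\gamma}\|_{L^2(\Theta)}\qquad\text{for all }\gamma,\tilde\gamma\in\mathcal A .$$

**Theorem 3.2.** *Let $N_s\ge34N+19$. For almost every $(\theta_1,\dots,\theta_{N_s})\in\mathbb S^{N_s}$ there is $C>0$ such that*

$$\|\gamma-\tilde\gamma\|_{L^1(\mathbb R^3)}\le C\max_{1\le j\le N_s}|A_\gamma(\theta_j)-A_{\tilde\gamma}(\theta_j)|$$

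*for all $\gamma,\tilde\gamma\in\mathcal A$ whose meshes have at most $N$ cells.*

Both theorems are proved in Section 7.

**Remark 3.3.** One cannot let both $\varepsilon$ and $\mu$ be arbitrary matrices. Move an interior vertex slightly and pull the vacuum back by (5.2) below. This gives a nontrivial piecewise constant medium with zero amplitude.

## 4. Geometrical results

Once the combinatorial type of the mesh is fixed, a medium is described by a real vector $\lambda$. It lists the vertices $v_i$ and the values of $\varepsilon,\mu$ on the cells. We call $\lambda$ *admissible* if (H2) and (H3) hold. The cells are connected through faces, so a mesh with $N$ cells has at most $N+3$ vertices. Thus $\lambda$ has at most $3(N+3)+14N=17N+9$ components.

**Lemma 4.1.** *There are finitely many combinatorial types. For each of them the set of admissible $\lambda$ is compact.*

The proof is in Section 8.

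Let $\lambda^0$ be admissible. Extend the piecewise affine nodal basis functions $\varphi_i$ of its mesh to Lipschitz functions with compact support in $B$. For every $\lambda$ near $\lambda^0$, admissible or not,

$$\Phi_\lambda=\mathrm{id}+\sum_i\varphi_i\,(v_i-v_i^0)\tag{4.1}$$

is a bi-Lipschitz map of $\mathbb R^3$ which is affine on each cell $T$. We let $\gamma_\lambda$ take the values listed in $\lambda$ on the tetrahedra $\Phi_\lambda(T)$, and the value $I$ elsewhere.

From now until the end of Section 6 we fix two real analytic arcs $\lambda(t),\tilde\lambda(t)$ with admissible initial points, possibly of different types. We write $\gamma_t,\tilde\gamma_t$ for the corresponding media, take $|t|$ small, and set

$$\delta(t)=\|\gamma_t-\tilde\gamma_t\|_{L^1}.$$

Let $\Sigma$ be the union of all planes that contain a face of one of the two initial meshes. A *chamber* is a component of $\mathbb R^3\setminus\Sigma$. A *facet* is a component of the set of points lying on exactly one of these planes. Each facet separates two chambers, and any two chambers are joined by a chain of such neighbours.

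On every compact subset of a chamber $D$, the medium $\gamma_t$ takes a single value $\gamma_t(D)$ for small $t$. This value is analytic in $t$.

Given a facet $F$, choose coordinates with $F\subset\{x_3=0\}$. Let $D^\pm$ be the chambers above and below $F$, and put $\gamma_t^\pm=\gamma_t(D^\pm)$. If $F$ lies in a face of the first mesh, let $x_3=\ell_t(x')$ be the plane of the moved face. Otherwise $\gamma_t^+=\gamma_t^-$, and we put $\ell_t=0$. In both cases $\ell_t$ is affine in $x'$ and analytic in $t$, and $\ell_0=0$. In any closed ball that meets $\Sigma$ only in $F$ and is centred on $F$, we have for small $t$

$$\gamma_t(x)=\gamma_t^\pm\quad\text{if }\ \pm(x_3-\ell_t(x'))>0 .\tag{4.2}$$

We use the same notation, with tildes, for the second medium. Fix a norm on affine functions and define

$$\Delta(t)=\sum_D|\gamma_t(D)-\tilde\gamma_t(D)|+\sum_F|\ell_t-\tilde\ell_t|\,|\gamma_t^--\gamma_t^+| .$$

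We say that $f$ is *conical with apex $z$* if $f(z+sx)=f(z+x)$ for all $x$ and all $s>0$.

**Lemma 4.2.** *Let $m\ge2$. Let $f,g$ be bounded measurable functions on $\mathbb R^m$, conical with apexes $z,\tilde z$. If $|z-\tilde z|\le r$, then*

$$\|f-g\|_{L^1(B_{2r}(z))}\le7\,\|f-g\|_{L^1(B_{8r}(z)\setminus B_{r/2}(z))}.$$

*Proof.* We may take $z=0$ and $r=1$. Let $\omega$ be the norm on the right, and write $\|\cdot\|_S$ for the $L^1$ norm on $S$. The function $g_s(x)=g(x+(1-s)\tilde z)$ is conical with apex $s\tilde z$. We have $g_1=g$, $g_s(2x)=g_{s/2}(x)$ and $f(2x)=f(x)$. On $S=B_4\setminus B_{1/2}$ it follows that

$$\|g_1-g_{1/2}\|_S\le\|g_1-f\|_S+2^{-m}\|f-g_1\|_{2S}\le2\omega .$$

Put $W=\|g_{1/2}-g_0\|_{B_3}$. Since $(g_{1/2}-g_0)(x)=(g_1-g_{1/2})(x+\tilde z/2)$, we have

$$\|g_{1/2}-g_0\|_{B_3\setminus B_1}\le2\omega,\qquad \|g_1-g_{1/2}\|_{B_2}\le W .$$

Moreover, $\|g_{1/2}-g_0\|_{B_1}=2^{-m}\|g_1-g_0\|_{B_2}\le W/2$. Hence $W\le4\omega$. Finally,

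$$\|f-g\|_{B_2}\le\omega+\|f-g_{1/2}\|_{B_1}+W\le5\omega+\tfrac14\|f-g\|_{B_2}.\qquad\square$$

**Proposition 4.3.** *For small $t$ we have $\delta(t)\le C\Delta(t)$.*

*Proof.* Call $x_0$ *controlled* if $\|\gamma_t-\tilde\gamma_t\|_{L^1(O)}=O(\Delta(t))$ for some fixed neighbourhood $O$ of $x_0$. By compactness it suffices to show that all points are controlled. This is clear in the chambers and outside $\Omega$. On the facets it follows from (4.2).

Let $x_0\in\Omega$ be any other point. Choose $r$ so that $\overline{B_{20r}(x_0)}$ meets only those planes of $\Sigma$ that contain $x_0$. Let $S$ be the simplex of the first mesh whose relative interior contains $x_0$.

For small $t$, the moved tetrahedra that do not contain $S_t=\Phi_{\lambda(t)}(S)$ miss this ball. Each of the others agrees in the ball with an intersection of half-spaces whose boundaries contain $S_t$. So $\gamma_t$ agrees in the ball with a function that is conical with respect to every point of $S_t$. The same holds for $\tilde\gamma_t$ and the corresponding simplex $\tilde S_t$.

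Suppose first that the planes through $x_0$ intersect in a line. Near $x_0$ this line lies in both $S$ and $\tilde S$. Consider the planes orthogonal to the line at distance less than $r$ from $x_0$. For small $t$, each of them meets both $S_t$ and $\tilde S_t$ within distance $r/4$ of the line. Apply Lemma 4.2 with $m=2$ in each plane and integrate. The annuli lie in a fixed compact set of chamber and facet points, so $x_0$ is controlled.

Suppose next that the planes through $x_0$ intersect only in $x_0$. All other points of the ball are then controlled, and Lemma 4.2 with $m=3$ applies. $\square$

## 5. A first step: the direct problem along an arc

### 5.1. Well-posedness and regularity

For compactly supported $f\in L^2$, the outgoing solution of $(L-k)u=f$ is

$$R_0f=(L+k+k^{-1}\nabla\operatorname{div})\Big(\frac{e^{ik|x|}}{4\pi|x|}*f\Big),$$

where $\nabla\operatorname{div}$ acts on each block. Its electric far field satisfies

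$$q\cdot E^\infty(\hat x)=\frac k{4\pi}\int f\cdot v_{-\hat x,q}.\tag{5.1}$$

We use Rellich's lemma in two forms [16, Chapter 6]. An outgoing solution of the free system outside $B$ vanishes there if $E^\infty=0$. It also vanishes if the flux $\operatorname{Re}\int\nu\cdot(E\times\overline{\mathcal H})$ through a sphere enclosing $B$ is nonpositive.

The next two lemmas are of standard type. Their proofs are in Section 8.

**Lemma 5.1.** *If $\gamma\in\mathcal A$, then $I-kR_0(\gamma-I)$ is invertible on $L^2(B')$ for every ball $B'\supset B$. Consequently, for compactly supported $f\in L^2$, equation (2.1) has the unique outgoing solution*

$$R_\gamma f=(I-kR_0(\gamma-I))^{-1}R_0f .$$

**Lemma 5.2.** *Let $0<r\le1$. Let $\gamma$ be constant on each of $B_r^\pm$ and block diagonal, with two symmetric $3\times3$ blocks, $\operatorname{Re}\gamma\ge cI$ and $|\gamma|\le1/c$. If $u\in L^2(B_r)$ solves $Lu=k\gamma u$, then for every $j$*

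$$\|u\|_{C^j(\overline{B^\pm_{r/2}})}\le C(j,c,k)\,r^{-j-3/2}\|u\|_{L^2(B_r)}.$$

### 5.2. Analytic dependence

Let $\Phi=\mathrm{id}+V$, where $V$ has compact support and a small Lipschitz constant. Equation (2.1) and the radiation condition are preserved by the blockwise substitutions

$$\hat u=D\Phi^T(u\circ\Phi),\quad \hat f=(\det D\Phi)D\Phi^{-1}(f\circ\Phi),\quad \hat\gamma=(\det D\Phi)D\Phi^{-1}(\gamma\circ\Phi)D\Phi^{-T}.\tag{5.2}$$

For the maps (4.1), $\hat\gamma_\lambda$ is an analytic function of $\lambda$ with values in $L^\infty$. By a Neumann series, the scattering problem is well posed for all $\lambda$ near $\lambda^0$, and

$$\mathsf T_\lambda=k(\hat\gamma_\lambda-I)\big(I-kR_0(\hat\gamma_\lambda-I)\big)^{-1}$$

is an analytic family of bounded operators on $L^2(B)$. Since $R_0$ and the coefficients are symmetric for the bilinear pairing, so are $\mathsf T_\lambda$ and $R_{\gamma_\lambda}$.

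Outside $B$, the field scattered by an incident field $v$ is $R_0\mathsf T_\lambda v$. By (5.1),

$$A_{\gamma_\lambda}(\theta)=\frac k{4\pi}\int_B\mathsf T_\lambda v_{d,p}\cdot v_{-\hat x,q}.\tag{5.3}$$

In particular, the amplitude is jointly real analytic in $(\lambda,\theta)$.

For $f\in C_c^\infty(\mathbb R^3\setminus\Sigma)$ put $u_t^f=R_{\gamma_t}f$ and $\tilde u_t^f=R_{\tilde\gamma_t}f$. The following lemma applies to both families.

**Lemma 5.3.** *(i) For every compact $\mathcal K\subset\mathbb R^3\setminus\Sigma$, the map $t\mapsto u_t^f\in L^2(\mathcal K)$ is analytic near $0$.*

*Now let $0$ belong to a facet $F$, and let $r\le1$ satisfy $\overline{B_{6r}}\cap\Sigma\subset F$.*

*(ii) Suppose $f=0$ in $B_{6r}$. There are functions $u_t^\pm(x)$, smooth in $(t,x)$ for small $t$ and $x\in B_r$, such that $u_t^f=u_t^\pm$ where $\pm(x_3-\ell_t)>0$. If $\gamma_t^--\gamma_t^+=O(t^m)$, then $u_t^--u_t^+$ and its $x$-gradient are $O(t^m)$ wherever $x_3=O(t)$.*

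*(iii) Suppose $\operatorname{supp}f\subset B_r$. Then $\big|\partial_t^ju_t^f|_{t=0}\big|\le C_j\|f\|_{H^j}$ in $B_{2r}^-\setminus B_{3r/2}$, with $C_j$ independent of $f$.*

*Proof.* Write $\Phi_{\lambda(t)}=\mathrm{id}+V_t$. We modify $V_t$ while keeping the property that $\gamma_t\circ\Phi_t=\gamma_t(D)$ on each chamber $D$. This property makes $\hat\gamma_t$ analytic in $L^\infty$, with $\hat\gamma_0=\gamma_0$. Hence $R_{\hat\gamma_t}$ extends holomorphically to small complex $t$.

For (i), multiply $V_t$ by a smooth function that equals $0$ near $\mathcal K\cup\operatorname{supp}f$ and $1$ outside a compact subset of $\mathbb R^3\setminus\Sigma$. Then $\hat f=f$, and $u_t^f=R_{\hat\gamma_t}f$ on $\mathcal K$.

For (ii) and (iii), take $\zeta\in C_c^\infty(B_{4r})$ equal to $1$ on $B_{3r}$, and replace $V_t$ by $(1-\zeta)V_t+\zeta\ell_te_3$. If $F$ lies in a face of the mesh, the new map $\Phi_t$ sends $F\cap B_{4r}$ into the moved plane. The function $(\Phi_t)_3-\ell_t(\Phi_t')$ increases with $x_3$, so it has the sign of $x_3$ in $B_{4r}$. If $F$ lies in no face, $\gamma_t$ is constant in $B_{5r}$. In both cases the required property is preserved.

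In $B_{3r}$ the map $\Phi_t$ is affine, and $\hat\gamma_t$ is constant on each side of $F$. Lemma 5.2 therefore applies uniformly for small complex $t$.

In case (ii), we also make $V_t$ vanish near $\operatorname{supp}f$. By Lemma 5.2 and Cauchy's estimates, $\hat u_t$ is holomorphic in $t$ with values in $C^j(\overline{B_{2r}^\pm})$, for every $j$. Extend the two restrictions across $F$ with a continuous linear extension operator for smooth functions, and undo (5.2). This gives $u_t^\pm$.

If $\gamma_t^--\gamma_t^+=O(t^m)$, the Taylor coefficients $\hat\gamma_{(j)}$ with $j<m$ are constant in $B_{3r}$. The Taylor coefficients of $\hat u_t$ satisfy

$$(L-k\gamma_0)\hat u_{(j)}=k\sum_{i=1}^j\hat\gamma_{(i)}\hat u_{(j-i)} .$$

By induction, $\hat u_{(j)}$ is smooth across $F$ for $j<m$. Its two extensions then agree to infinite order on $F$, which proves the last assertion of (ii).

In case (iii), the same estimates show that $R_{\hat\gamma_t}$ is holomorphic in $t$ as an operator from $L^2(B_{5r/4})$ to $C^j\big(\overline{B^-_{5r/2}\setminus B_{4r/3}}\big)$. Also $\big\|\partial_t^j\hat f|_{t=0}\big\|_{L^2}\le C_j\|f\|_{H^j}$. The chain rule gives the claim. $\square$

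## 6. The leading variation of the fields

Assume in this section that $\delta(t)>0$ for small $t>0$. By Proposition 4.3, $\Delta$ does not vanish identically, so it has a finite order of vanishing at $0$.

Let $n\ge0$ be the largest integer such that

$$\Delta(t)=O(t^n)\quad\text{and}\quad u_t^f-\tilde u_t^f=O(t^n)\ \text{ in }L^2_{\rm loc}(\mathbb R^3\setminus\Sigma)\ \text{ for every }f\in C_c^\infty(\mathbb R^3\setminus\Sigma).$$

By analyticity, the following limits exist as $t\to0$:

$$\dot\gamma(D)=\lim t^{-n}\big(\gamma_t(D)-\tilde\gamma_t(D)\big),\qquad U^f=\lim t^{-n}\big(u_t^f-\tilde u_t^f\big),$$

$$\dot M_F(x')=\lim t^{-n}(\ell_t-\tilde\ell_t)(x')\,\big(M(\gamma_t^-)-M(\gamma_t^+)\big).$$

Since $M$ is locally bi-Lipschitz and $n$ is maximal,

$$\text{the quantities }\dot\gamma(D),\ \dot M_F,\ U^f\text{ do not all vanish.}\tag{6.1}$$

If $n=0$, then $\dot\gamma=\gamma_0-\tilde\gamma_0$ and $\dot M_F=0$. If $n\ge1$, then $\gamma_0=\tilde\gamma_0$. In all cases the symmetry of the resolvents gives

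$$\int U^f\cdot g=\int U^g\cdot f.\tag{6.2}$$

### 6.1. A boundary formula

**Proposition 6.1.** *Let $F$ be a facet and $f\in C_c^\infty(\mathbb R^3\setminus\Sigma)$. Then $U^f$ is locally bounded near $F$. For every $v\in C_c^\infty(D^+\cup F\cup D^-)$,*

$$\int U^f\cdot(L-k\tilde\gamma_0)v=k\int\dot\gamma\,u_0^f\cdot v+k\int_F\dot M_FX(u_0^f)\cdot X(v)\,dx'.\tag{6.3}$$

*Proof.* We omit the superscript $f$. The sources cancel, so

$$\int(u_t-\tilde u_t)\cdot Lv-k(\gamma_tu_t-\tilde\gamma_t\tilde u_t)\cdot v=0.\tag{6.4}$$

We divide by $t^n$ and let $t\to0$, using

$$\gamma_tu_t-\tilde\gamma_t\tilde u_t=\tilde\gamma_t(u_t-\tilde u_t)+(\gamma_t-\tilde\gamma_t)u_t .$$

If $v$ is supported away from $F$, this gives (6.3) directly. By a partition of unity, we may assume that $v$ is supported in a ball $B_r$ as in Lemma 5.3(ii).

The Taylor coefficients of $u_t^\pm-\tilde u_t^\pm$ of order less than $n$ vanish on $B_r^\pm$. They therefore vanish to infinite order on $F$. It follows that $t^{-n}(u_t^\pm-\tilde u_t^\pm)$ is bounded on $\{\pm(x_3-\tilde\ell_t)>0\}\cap\operatorname{supp}v$, and converges to $U$ off $F$.

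Suppose that in (6.4) we let $u_t$ and $\gamma_t$ switch between their two branches on the plane $x_3=\tilde\ell_t$, instead of on $x_3=\ell_t$. The limit then consists of the two volume terms of (6.3). The difference between the true integral and this modified one is

$$\int dx'\int_{\tilde\ell_t}^{\ell_t}\Big[(u_t^--u_t^+)\cdot Lv-k(\gamma_t^-u_t^--\gamma_t^+u_t^+)\cdot v\Big]dx_3.\tag{6.5}$$

Let $m$ be the minimum of $n$ and the order of vanishing of $\gamma_t^--\gamma_t^+$. Then $\ell_t-\tilde\ell_t=O(t^{n-m})$. It thus suffices to compute the bracket up to $O(t^{m+1})$. By Lemma 5.3(ii), we may evaluate the two jumps at $x_3=\ell_t$, and $v$, $Lv$ at $x_3=0$.

The moved plane has unit normal $\nu=e_3+O(t)$. On it the transmission conditions give

$$E_t^--E_t^+=-\frac{\nu\cdot(\varepsilon_t^--\varepsilon_t^+)E_t^-}{\nu\cdot\varepsilon_t^+\nu}\,\nu,\qquad \varepsilon_t^-E_t^--\varepsilon_t^+E_t^+=(\varepsilon_t^--\varepsilon_t^+)E_t^-+\varepsilon_t^+(E_t^--E_t^+).$$

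In these expressions, replace $\nu$ by $e_3$, and $E_t^-$ by the vector $E^*$ for which $X_{\varepsilon_t^-}(E^*)$ is the first block of $X(u_0)$. Both changes are $O(t)$, so the jumps change by $O(t^{m+1})$. They become the jumps across a horizontal interface, which are given by (2.2). The field $H$ is treated in the same way.

Put $Y=(M(\gamma_t^-)-M(\gamma_t^+))X(u_0)$. Up to $O(t^{m+1})$, we have shown that

$$u_t^--u_t^+=-(0,0,Y_3,0,0,Y_6),\qquad \gamma_t^-u_t^--\gamma_t^+u_t^+=(Y_1,Y_2,0,Y_4,Y_5,0).$$

The bracket in (6.5) is therefore $-kY\cdot X(v)+O(t^{m+1})$, and (6.3) follows. $\square$

### 6.2. Oscillating solutions in a half-space

Let $\varepsilon,\mu$ be constant, with positive real parts. Put $y=x/h$, $\kappa=kh$ and $K=\kappa\mu H$. The homogeneous system becomes

$$\operatorname{curl}E=K,\qquad\operatorname{curl}K=\kappa^2\mu\,\varepsilon E,\qquad\operatorname{div}\varepsilon E=0.\tag{6.6}$$

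Consider solutions whose dependence on $y'$ is $e^{i\xi\cdot y'}$, with $\xi\in\mathbb R^2\setminus\{0\}$. Put

$$\tau=J\xi,\qquad G=\varepsilon E,\qquad \beta=\xi\cdot K',\qquad Z=(E',G_3,\beta)\in\mathbb C^4 .$$

The vector $Z$ determines $G'$ and $E_3$ by (2.2). It determines $K$ through the third components of the curl equations:

$$K_3=i\tau\cdot E',\qquad K'=|\xi|^{-2}(\beta\xi-i\kappa^2\mu G_3\tau).$$

With these substitutions, (6.6) is equivalent to

$$\partial_3E'=i\xi E_3-JK',\qquad\partial_3G_3=-i\xi\cdot G',\qquad\partial_3\beta=-|\xi|^2\tau\cdot E'+\kappa^2\mu\,\tau\cdot G'.\tag{6.7}$$

Indeed, the $\tau$-component of the equation for $\operatorname{curl}K$ follows from the second equation of (6.7). So we have a system $\partial_3Z=\mathsf A(\xi,\kappa)Z$ whose matrix is smooth, also at $\kappa=0$.

For $\kappa=0$, the pair $(\tau\cdot E',\beta)$ satisfies a closed system with eigenvalues $\pm|\xi|$. When this pair vanishes, $E$ is a gradient. The other two eigenvalues are thus the roots of

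$$as^2+2i(w\cdot\xi)s-\xi\cdot\varepsilon'\xi=0.\tag{6.8}$$

No root is purely imaginary, because $\operatorname{Re}\varepsilon>0$. Deforming $\varepsilon$ to the identity shows that exactly one root $s(\xi)$ has positive real part.

Let $\mathcal V_\varepsilon(\xi)$ be the space of fields $E$ of this form that solve (6.6) with $\kappa=0$ and decay as $y_3\to-\infty$. It has dimension two, with basis

$$E^{\rm e}=\nabla\phi_\xi,\quad\phi_\xi=e^{i\xi\cdot y'+s(\xi)y_3};\qquad E^{\rm m}=(\tau,0)e^{i\xi\cdot y'+|\xi|y_3}+\nabla\psi_\xi.\tag{6.9}$$

Here $\psi_\xi$ is the decaying solution of the ordinary differential equation $\operatorname{div}\varepsilon E^{\rm m}=0$ that vanishes at $y_3=0$. We have

$$\operatorname{curl}E^{\rm m}=i|\xi|\,(i\xi,|\xi|)\,e^{i\xi\cdot y'+|\xi|y_3}.\tag{6.10}$$

The spectral projection of $\mathsf A(\xi,\kappa)$ for the right half-plane is smooth near any point $(\xi_0,0)$. Hence every element of $\mathcal V_\varepsilon(\xi_0)$ belongs to a family of solutions of (6.6) that is smooth in $(\xi,\kappa)$ near $(\xi_0,0)$ and decays exponentially, at a uniform rate, as $y_3\to-\infty$.

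The following algebraic fact is proved in Section 8.

**Lemma 6.2.** *Let $\varepsilon,\tilde\varepsilon,\mathsf M,\dot\varepsilon$ be complex symmetric $3\times3$ matrices, with $\operatorname{Re}\varepsilon>0$ and $\operatorname{Re}\tilde\varepsilon>0$.*

*(i) If $\mathsf MX_\varepsilon(E)\cdot X_\varepsilon(\tilde E)=0$ at $y=0$ for all $\xi\neq0$, $E\in\mathcal V_\varepsilon(\xi)$ and $\tilde E\in\mathcal V_\varepsilon(-\xi)$, then $\mathsf M=0$.*

*(ii) Suppose that either $\tilde\varepsilon=\varepsilon$ or $\dot\varepsilon=\varepsilon-\tilde\varepsilon$. If $\int_{-\infty}^0\dot\varepsilon E\cdot\tilde E\,dy_3=0$ for all $\xi\ne0$, $E\in\mathcal V_\varepsilon(\xi)$ and $\tilde E\in\mathcal V_{\tilde\varepsilon}(-\xi)$, then $\dot\varepsilon=0$.*

### 6.3. Crossing a facet

Call a chamber $D$ *null* if $\dot\gamma(D)=0$ and $U^f=0$ in $D$ for every $f\in C_c^\infty(D)$.

**Proposition 6.3.** *Let $F$ be a facet. If $D^+$ is null, then $\dot M_F=0$ and $\dot\gamma(D^-)=0$.*

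*Proof.* Put the origin at an arbitrary point of $F$, and choose $r$ as in Lemma 5.3. Denote by $(\varepsilon,\mu)$, $(\tilde\varepsilon,\tilde\mu)$ and $(\dot\varepsilon,\dot\mu)$ the values of $\gamma_0$, $\tilde\gamma_0$ and $\dot\gamma$ in $D^-$. Let $\mu^+$ be the permeability of $\gamma_0$ in $D^+$, and write $\dot M_F=\operatorname{diag}(\dot M_\varepsilon,\dot M_\mu)$.

*Step 1. Wave packets.* Fix $\xi_0\ne0$, an element of $\mathcal V_\varepsilon(\xi_0)$ and an element of $\mathcal V_{\tilde\varepsilon}(-\xi_0)$. Embed them in smooth families $(E,K)$ and $(\tilde E,\tilde K)$ as in Section 6.2, with frequencies $\xi$ and $-\xi$.

Continue the second family to $y_3>0$ with the same constants $\tilde\varepsilon,\tilde\mu$. Continue the first by solving (6.7) with the coefficients $\gamma_0^+$ and the initial value $(E',G_3,\mu^+\beta/\mu)$. Then $E'$ and $H'$ are continuous at $y_3=0$.

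For a real $\chi\in C_c^\infty$ supported near $\xi_0$, and small $h>0$, set

$$w_h(x)=\int\chi(\xi)\,(E,H)(\xi,kh;x/h)\,d\xi,\qquad\tilde w_h(x)=\int\chi(\xi)\,(\tilde E,\tilde H)(\xi,kh;x/h)\,d\xi .$$

Then $(L-k\gamma_0)w_h=0$ in $B_{6r}$, and $(L-k\tilde\gamma_0^-)\tilde w_h=0$ in $\mathbb R^3$. Integration by parts in $\xi$ and the decay in $y_3$ give, for every $j$,

$$|w_h|+|\tilde w_h|\le C_jh^{-1}(1+|x|/h)^{-j}\qquad\text{for }x_3\le2h.\tag{6.11}$$

Off the plane $x_3=0$, each derivative costs a further factor $h^{-1}$.

*Step 2. A source in $D^+$ that produces $w_h$.* Let $\vartheta$ be a smooth function of $x_3/h$, equal to $1$ for $x_3\le h$ and to $0$ for $x_3\ge2h$. Let $\zeta_0\in C_c^\infty(B_r)$ equal $1$ on $B_{r/2}$, and let $\zeta_1\in C_c^\infty(B_{4r})$ equal $1$ on $B_{3r}$. Then $(L-k\gamma_0)(\zeta_1\vartheta w_h)=f_h+g_h$, where

$$f_h=\zeta_0[L,\vartheta]w_h,\qquad g_h=(\zeta_1-\zeta_0)[L,\vartheta]w_h+\vartheta[L,\zeta_1]w_h .$$

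The source $f_h$ belongs to $C_c^\infty(B_r^+)$, and $\|f_h\|_{H^n}$ is bounded by a power of $1/h$. By (6.11), $\|g_h\|_{L^2}=O(h^\infty)$. Also $g_h=0$ in $B_{3r}\cap\{x_3<h\}$.

Compactly supported fields are outgoing, so $u_0^{f_h}=\zeta_1\vartheta w_h-R_{\gamma_0}g_h$. Lemma 5.1, and Lemma 5.2 on balls of radius $h$, now give

$$\|u_0^{f_h}-w_h\|_{L^2(B_{2r}^-)}+\|X(u_0^{f_h})-X(w_h)\|_{L^\infty(F\cap B_{2r})}=O(h^\infty).$$

*Step 3. The identity.* Let $\eta\in C_c^\infty(B_{2r})$ equal $1$ on $B_{3r/2}$. Apply (6.3) with $f=f_h$ and $v=\eta\tilde w_h$. Since $D^+$ is null, the left side equals $\int_{B_{2r}^-}U^{f_h}\cdot[L,\eta]\tilde w_h$. This is $O(h^\infty)$ by Lemma 5.3(iii) and (6.11). Using Step 2 and $\dot\gamma(D^+)=0$, we obtain

$$\int_{x_3=0}\dot M_FX(w_h)\cdot X(\tilde w_h)\,dx'+\int_{x_3<0}\dot\gamma(D^-)\,w_h\cdot\tilde w_h\,dx=O(h^\infty).\tag{6.12}$$

Here we have removed $\eta$ by means of (6.11), and extended $\dot M_F$ affinely to the whole plane.

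Split each integral into its magnetic and electric parts and substitute $x=hy$. Use Plancherel's theorem in $y'$, together with $\dot M_F(hy')=\dot M_F(0)+O(h|y'|)$. The left side of (6.12) becomes $I_0+I_1+I_2+I_3$, where

$$I_j=c_jh^j\Big(\int\chi^2\,b_j\,d\xi+O(h)\Big),\qquad c_0=c_1=\frac{4\pi^2}{k^2\mu\tilde\mu},\quad c_2=c_3=4\pi^2 .$$

With the fields evaluated at $\kappa=0$, the coefficients are

$$b_0=\dot M_\mu(0)X_\mu(K)\cdot X_{\tilde\mu}(\tilde K)\big|_{y=0},\qquad b_1=\dot\mu\int_{-\infty}^0K\cdot\tilde K\,dy_3,$$

$$b_2=\dot M_\varepsilon(0)X_\varepsilon(E)\cdot X_{\tilde\varepsilon}(\tilde E)\big|_{y=0},\qquad b_3=\int_{-\infty}^0\dot\varepsilon E\cdot\tilde E\,dy_3 .$$

Suppose that $I_0,\dots,I_{j-1}$ vanish identically. Let $h\to0$, and then let $\chi^2$ concentrate at $\xi_0$. This gives $b_j(\xi_0)=0$, for every choice of the origin, of $\xi_0$ and of the two initial fields.

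*Step 4. The four coefficients.* If $n=0$, then $\dot M_F=0$, so only $I_1$ and $I_3$ need to be considered. When we treat $I_0$ and $I_2$ we may therefore assume $\gamma_0=\tilde\gamma_0$.

Since $M(\mu I_3)=\operatorname{diag}(\mu,\mu,-1/\mu)$, we have $\dot M_\mu(0)=c\operatorname{diag}(1,1,1/(\mu\mu^+))$ for some scalar $c$. For the fields $E^{\rm m}$, formula (6.10) gives $b_0=-c|\xi|^4(1+\mu/\mu^+)$. As $\operatorname{Re}(\mu+\mu^+)>0$, we get $c=0$. The origin was arbitrary, so $\dot M_\mu\equiv0$ and $I_0=0$.

For the same fields $b_1=-\dot\mu|\xi|^3$. Hence $\dot\mu=0$ and $I_1=0$.

Next $b_2=0$, and Lemma 6.2(i) gives $\dot M_\varepsilon(0)=0$. Hence $\dot M_\varepsilon\equiv0$ and $I_2=0$.

Finally $b_3=0$, and Lemma 6.2(ii) gives $\dot\varepsilon=0$. $\square$

## 7. Proof of the main theorems

We first treat arcs.

**Proposition 7.1.** *Let $\gamma_t,\tilde\gamma_t$ be as in Section 4, with $\delta(t)>0$ for small $t>0$. Then $\|A_{\gamma_t}-A_{\tilde\gamma_t}\|_{L^2(\Theta)}/\delta(t)$ does not tend to $0$ as $t\downarrow0$.*

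*Proof.* Suppose that it does, and let $n$ be as in Section 6. By Proposition 4.3, $A_{\gamma_t}-A_{\tilde\gamma_t}=o(t^n)$ in $L^2(\Theta)$. Its $n$th Taylor coefficient therefore vanishes on $\Theta$, and by analyticity on all of $\mathbb S$.

Let $\dot{\mathsf T}$ be the $n$th Taylor coefficient of $\mathsf T_{\lambda(t)}-\mathsf T_{\tilde\lambda(t)}$. By (5.3), (5.1) and Rellich's lemma, $R_0\dot{\mathsf T}v_{d,p}=0$ outside $B$ for all $d,p$. If $f$ is supported outside $\overline B\cup\Sigma$, symmetry gives

$$\int\dot{\mathsf T}R_0f\cdot v_{d,p}=\int f\cdot R_0\dot{\mathsf T}v_{d,p}=0 .$$

A second application of Rellich's lemma shows that $U^f=R_0\dot{\mathsf T}R_0f=0$ outside $B$.

Let $D$ be an unbounded chamber. Then $\dot\gamma(D)=0$, so every $U^f$ is analytic in $D$ by (6.3). Thus $U^f=0$ in $D$ for $f\in C_c^\infty(D\setminus\overline B)$. For $g\in C_c^\infty(D)$, identity (6.2) gives $U^g=0$ in $D\setminus\overline B$, and hence in $D$. So $D$ is null.

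Now let $F$ be a facet such that $D^+$ is null. By Proposition 6.3, the right side of (6.3) vanishes. If some $U^f$ is zero in $D^+$, it therefore solves the constant coefficient system $(L-k\tilde\gamma_0^-)U^f=0$ in $D^+\cup F\cup D^-$. By analyticity,

$$U^f=0\text{ in }D^+\quad\Longrightarrow\quad U^f=0\text{ in }D^- .\tag{7.1}$$

In particular, $U^f=0$ in $D^-$ for $f\in C_c^\infty(D^+)$. For $g\in C_c^\infty(D^-)$, identity (6.2) gives $U^g=0$ in $D^+$, and then (7.1) gives $U^g=0$ in $D^-$. So $D^-$ is null.

It follows that all chambers are null, all $\dot M_F$ vanish, and (7.1) holds in both directions across every facet. Thus $U^f\equiv0$ whenever $f$ is supported in one chamber, and by linearity for all $f$. This contradicts (6.1). $\square$

We use three results from real analytic geometry.

**(A)** *Curve selection* [21, 27]. If $\mathcal Z$ is semianalytic near a point $z$ of its closure, there is a real analytic arc $z(t)$ with $z(0)=z$ and $z(t)\in\mathcal Z$ for small $t>0$.

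**(B)** *Monomialization* [11, Theorem 4.4]. Let $\varphi\not\equiv0$ be real analytic on a connected open set $W\subset\mathbb R^m$, and let $\mathcal K\subset W$ be compact. There are finitely many analytic maps $\pi_i:W_i\to W$, with $W_i\subset\mathbb R^m$ open, and compact sets $\mathcal K_i\subset W_i$ whose images cover $\mathcal K$, such that each $\varphi\circ\pi_i$ is a monomial times a nowhere vanishing analytic function.

**(C)** *Dimension* [11, 21]. If all fibres of a real analytic set under an analytic map to $\mathbb R^m$ have dimension at most $j$, then the set is a countable union of analytic manifolds of dimension at most $m+j$.

*Proof of Theorem 3.1.* Suppose that the estimate fails. Then there are admissible $\lambda_j,\tilde\lambda_j$ with

$$\|A_{\gamma_{\lambda_j}}-A_{\gamma_{\tilde\lambda_j}}\|_{L^2(\Theta)}<j^{-1}\|\gamma_{\lambda_j}-\gamma_{\tilde\lambda_j}\|_{L^1}.$$

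By Lemma 4.1 we may assume that the two types are fixed, and that the parameters converge to admissible limits $\lambda^0,\tilde\lambda^0$.

Near $(\lambda^0,\tilde\lambda^0)$, the function $\varphi=\|A_{\gamma_\lambda}-A_{\gamma_{\tilde\lambda}}\|^2_{L^2(\Theta)}$ is real analytic by (5.3).

The function $\varrho=\|\gamma_\lambda-\gamma_{\tilde\lambda}\|_{L^1}$ is continuous and semialgebraic. Indeed, it is a finite sum of norms of differences of values, multiplied by linear combinations of the volumes of the cells $T$, $\tilde T$ and of their intersections. Up to a null set, $T\cap\tilde T$ is a union of a bounded number of tetrahedra with disjoint interiors. By the Tarski–Seidenberg theorem, its volume is a semialgebraic function of the vertices.

The set

$$\mathcal Z=\{(\lambda,\tilde\lambda,\delta,s):\ \delta=\varrho(\lambda,\tilde\lambda),\ \ \varphi(\lambda,\tilde\lambda)<s^2\delta^2\}$$

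is therefore semianalytic. Its closure contains $(\lambda^0,\tilde\lambda^0,\varrho(\lambda^0,\tilde\lambda^0),0)$. By (A), there are analytic arcs such that, for small $t>0$,

$$\delta(t)>0,\qquad\|A_{\gamma_t}-A_{\tilde\gamma_t}\|_{L^2(\Theta)}<|s(t)|\,\delta(t),$$

with $s(0)=0$. This contradicts Proposition 7.1. $\square$

*Proof of Theorem 3.2.* By Theorem 3.1, it suffices to bound $\|A_\gamma-A_{\tilde\gamma}\|_{L^2(\mathbb S)}$ by the maximum over the samples. By Lemma 4.1, we may work in a small compact neighbourhood of one admissible pair of parameters. This neighbourhood lies in $\mathbb R^m$ with $m\le34N+18$.

Define $\varphi$ as above, with $\Theta=\mathbb S$. If $\varphi\equiv0$ there is nothing to prove. Otherwise apply (B). It is enough to treat one of the maps $\pi_i$.

Let $\Psi(y,\theta)$ be the difference of the two amplitudes at the parameters $\pi_i(y)$. It is jointly analytic, and $\|\Psi(y,\cdot)\|^2_{L^2}$ is a monomial times a nowhere vanishing function. If this norm vanishes on the hyperplane $y_l=0$, so does $\Psi$, and $\Psi/y_l$ is analytic. Each such division lowers the exponent of $y_l$ in the monomial by two. After finitely many divisions,

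$$\Psi(y,\theta)=y^\alpha\,\Psi_1(y,\theta),$$

where $\Psi_1$ is analytic and $\Psi_1(y,\cdot)\not\equiv0$ for every $y\in W_i$.

The manifold $\mathbb S$ is connected and has dimension $8$, so the zero set of $\Psi_1(y,\cdot)$ has dimension at most $7$. By (C), the set

$$\{(y,\theta_1,\dots,\theta_{N_s}):\ \Psi_1(y,\theta_j)=0\text{ for all }j\}$$

has dimension at most $m+7N_s<8N_s$. Its projection to $\mathbb S^{N_s}$ has measure zero.

For samples outside this projection, $\max_j|\Psi_1(y,\theta_j)|$ is continuous and positive on $\mathcal K_i$. It is therefore bounded below there by $c\|\Psi_1(y,\cdot)\|_{L^2}$, with $c>0$. Multiplying by $|y^\alpha|$ completes the proof. $\square$

## 8. Appendix

*Proof of Lemma 4.1.* Comparing volumes bounds the number of cells, and hence the number of types. Consider a sequence of admissible parameters of one type. A subsequence converges. The limit tetrahedra cover $\Omega$ and contain balls of radius $r_0$, and the inequalities in (H3) pass to the limit.

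The nodal basis functions have gradients bounded by $1/(2r_0)$ on the convex set $\Omega$. Along a further subsequence they converge uniformly. On each limit tetrahedron, the limits associated with its four vertices are the barycentric coordinates, and the other limits vanish. A point in two limit tetrahedra thus has nonzero barycentric coordinates only at their common vertices. So (H2) holds. $\square$

*Proof of Lemma 5.1.* Let $P$ be the orthogonal projection of $L^2(\mathbb R^3)$ onto gradients, acting on each block. The operator $kR_0+P$ has a weakly singular kernel, so it is compact on $L^2(B')$.

The equation $u+P(\gamma-I)u=g$ is equivalent to $u=g-z$, where $z$ lies in the range of $P$ and $P\gamma z=P(\gamma-I)g$. By the Lax–Milgram lemma, it is uniquely solvable in $L^2(\mathbb R^3)$. Since $\gamma-I$ is supported in $B'$, it is also uniquely solvable in $L^2(B')$. Hence $I-kR_0(\gamma-I)$ is Fredholm of index zero.

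An element of its kernel extends to an outgoing solution of $Lu=k\gamma u$. The flux of this solution through a large sphere is

$$-k\int\big(\operatorname{Im}\varepsilon\,E\cdot\overline E+\operatorname{Im}\mu\,|H|^2\big)\le0 .$$

By Rellich's lemma, $u=0$ outside $B$, and by analyticity $u=0$ in an unbounded chamber of the mesh. If $u$ vanishes on one side of a facet, then near that facet it solves the constant coefficient system of the other side. It is thus analytic there and vanishes in the neighbouring chamber. Hence $u=0$. $\square$

*Proof of Lemma 5.2.* By scaling we may take $r=1$, with $k$ replaced by $kr\le k$. Extend $\gamma$ by its constant values to the two half-spaces. The Helmholtz decomposition and $\operatorname{Re}\varepsilon\ge cI$ give

$$\|W\|_{L^2}\le C\big(\|\operatorname{curl}W\|_{\dot H^{-1}}+\|\operatorname{div}\varepsilon W\|_{\dot H^{-1}}\big)\qquad\text{for }W\in L^2(\mathbb R^3)^3 .$$

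For a cutoff $\zeta$, both $\operatorname{curl}(\zeta E)$ and $\operatorname{div}(\varepsilon\zeta E)$ are bounded in $L^2$ by $C\|u\|_{L^2(B_1)}$. Applying the inequality to tangential difference quotients of $\zeta E$ bounds the tangential derivatives of $E$ in $L^2_{\rm loc}$. The same holds for $H$. These derivatives solve the same system, so the argument can be iterated.

On each side, the curl and divergence equations express $\partial_3X_\varepsilon(E)$ and $\partial_3X_\mu(H)$ in terms of $u$ and its tangential derivatives. This bounds all derivatives on each side. Sobolev's embedding completes the proof. $\square$

*Proof of Lemma 6.2.* (i) Let $|\xi|=1$ and $\tau=J\xi$. Put

$$Q=a\varepsilon'-ww^T,\qquad g=\tau\cdot Q\xi,\qquad\sigma=a\,s(\xi)+iw\cdot\xi=(\varepsilon E^{\rm e})_3(0).$$

By (6.8), $\sigma^2=\xi\cdot Q\xi$. Integration by parts gives $\sigma=\int_{-\infty}^0\varepsilon\nabla\phi_\xi\cdot\nabla\overline{\phi_\xi}\,dy_3$, so $\operatorname{Re}\sigma>0$. In particular, $\sigma$ is even in $\xi$, as is $g$.

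Testing $\operatorname{div}\varepsilon E^{\rm m}=0$ with $\phi_{-\xi}$ gives

$$(\varepsilon E^{\rm m})_3(0)=\int_{-\infty}^0E^{\rm m}\cdot\varepsilon\nabla\phi_{-\xi}\,dy_3=\frac{\tau\cdot(s(-\xi)w-i\varepsilon'\xi)}{1+s(-\xi)} .$$

The term $\nabla\psi_\xi$ does not contribute, because $\psi_\xi$ vanishes at $y_3=0$. Set

$$\rho_\pm=\frac{\sigma\,w\cdot\tau\mp ig}{a+\sigma\pm iw\cdot\xi}.$$

The denominators equal $a(1+s(\mp\xi))$ and do not vanish. The values of $X_\varepsilon$ at $y=0$ are spanned by $(i\xi,\sigma)$ and $(\tau,\rho_+)$ on $\mathcal V_\varepsilon(\xi)$. On $\mathcal V_\varepsilon(-\xi)$ they are spanned by $(-i\xi,\sigma)$ and $(\tau,\rho_-)$.

Write $\mathsf M=\begin{pmatrix}\mathsf M'&z\\z^T&m\end{pmatrix}$, and suppose that $\mathsf M\ne0$. Pairing $(i\xi,\sigma)$ with $(-i\xi,\sigma)$ gives $\xi\cdot\mathsf M'\xi+m\sigma^2=0$. Thus $\mathsf M'=-mQ$, and $(z,m)\neq0$.

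Pairing $(i\xi,\sigma)$ with $(\tau,\rho_-)$ and clearing the denominator gives

$$(\sigma\,w\cdot\tau+ig)(iz\cdot\xi+m\sigma)+(\sigma\,z\cdot\tau-img)(a+\sigma-iw\cdot\xi)=0 .$$

Expand this using $\sigma^2\tau-g\xi=JQ\xi$. The parts that are odd and even in $\xi$ give, respectively,

$$(z+mw)\cdot JQ\xi+a\sigma\,z\cdot J\xi=0,\qquad\sigma\det(z,w)=m\,a\,g.\tag{8.1}$$

We claim that $Q$ is a multiple of the identity.

Suppose that $m\neq0$. The function $2g$ is the angular derivative of $\xi\cdot Q\xi$, so it has mean zero on the unit circle. Since $\operatorname{Re}\sigma>0$, the second identity in (8.1) gives $\det(z,w)=0$. It then gives $g\equiv0$, which proves the claim.

Suppose that $m=0$, so that $z\ne0$. Squaring the first identity in (8.1) gives the polynomial identity

$$(\xi_1^2+\xi_2^2)\,(z\cdot JQ\xi)^2=a^2\,(\xi\cdot Q\xi)\,(z\cdot J\xi)^2 .$$

The right side is not the zero polynomial. Each factor $\xi_1\pm i\xi_2$ occurs on the left with odd multiplicity, so both divide $\xi\cdot Q\xi$. This proves the claim.

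We now have $Q=c^2I$, $\sigma=c$ and $g=0$, with $\operatorname{Re}c>0$. Put $b=w/(a+c)$. The first identity in (8.1) gives $z=-mc\,b$, so $m\ne0$. Also $\rho_\pm=c\,b\cdot\tau/(1\pm ib\cdot\xi)$. Pairing $(\tau,\rho_+)$ with $(\tau,\rho_-)$ gives

$$0=-mc^2+(\rho_++\rho_-)\,z\cdot\tau+m\rho_+\rho_-=-mc^2\,\frac{1+b\cdot b}{1+(b\cdot\xi)^2}.$$

Hence $w\cdot w=-(a+c)^2\neq0$, and

$$\varepsilon'w=a^{-1}(c^2+w\cdot w)\,w=-(a+2c)\,w .$$

So $\varepsilon'$ has an eigenvalue with negative real part. This contradicts $\operatorname{Re}\varepsilon>0$.

(ii) The spaces $\mathcal V$ are invariant under translation in $y_3$. So the integral vanishes for every upper limit, and

$$\dot\varepsilon E\cdot\tilde E=0\quad\text{at }y=0.\tag{8.2}$$

If $\tilde\varepsilon=\varepsilon$, apply (i) to $\mathsf M=X_\varepsilon^{-T}\dot\varepsilon X_\varepsilon^{-1}$, where $X_\varepsilon$ is viewed as an invertible matrix.

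Now let $\dot\varepsilon=\varepsilon-\tilde\varepsilon$. Given $\tilde E\in\mathcal V_{\tilde\varepsilon}(-\xi)$, let $E^*\in\mathcal V_\varepsilon(-\xi)$ have the same tangential trace. By (6.9), $\tilde E-E^*$ is the gradient of a decaying function that vanishes at $y_3=0$. Take $E=\nabla\phi_\xi$ in the hypothesis and integrate by parts:

$$0=\int_{-\infty}^0\nabla\phi_\xi\cdot(\varepsilon E^*-\tilde\varepsilon\tilde E)\,dy_3=(\varepsilon E^*)_3(0)-(\tilde\varepsilon\tilde E)_3(0).$$

Thus $X_{\tilde\varepsilon}(\tilde E)=X_\varepsilon(E^*)$ at $y=0$. By (2.2) and (8.2), at this point

$$0=(\varepsilon-\tilde\varepsilon)E\cdot\tilde E=\big(M(\varepsilon)-M(\tilde\varepsilon)\big)X_\varepsilon(E)\cdot X_\varepsilon(E^*)$$

for every $E\in\mathcal V_\varepsilon(\xi)$. Every $E^*\in\mathcal V_\varepsilon(-\xi)$ arises in this way. Part (i) gives $M(\varepsilon)=M(\tilde\varepsilon)$, and hence $\dot\varepsilon=0$. $\square$
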